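\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\Beta}{\mathrm{Beta}}
\newcommand{\eps}{\varepsilon}

\title[When is it safe not to explore?]{When is it safe not to explore?\\
{\tiny Chernoff's conjecture for the two-armed bandit}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a finite-horizon Bayesian bandit, an arm with known mean should be preferred to an unknown arm when that mean exceeds the break-even value, or finite-horizon Gittins index, of the unknown arm. A conjecture of Chernoff (1968) asserts that this preference survives when the first arm is made uncertain without changing its mean. We disprove the conjecture. For Bernoulli arms it holds at horizons $n\le3$ and fails at every horizon $n\ge4$. It also fails for beta priors and for normal arms with normal priors.

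We then determine how far from true it is. The largest amount by which the mean of a suboptimal Bernoulli arm can exceed the index of its competitor has exact order $n^{-1/3}$. The upper bound holds for all priors and all rewards in $[0,1]$, and a margin of order $(\log n/n)^{1/3}$ suffices for any number of arms. Its proof combines an interchange of pulls with stopping the posterior-mean martingale at a moving boundary.
\end{abstract}

\maketitle

\section{Introduction}

A physician with a fixed number of patients has a standard treatment and an experimental one. Suppose that the experimental treatment would not be worth trying if the success rate of the standard one were known to equal its current estimate. \emph{Can it become worth trying first because that estimate is uncertain?} One expects not, since doubt about the standard treatment seems only to add a reason for using it.

The question concerns the undiscounted Bayesian bandit with independent arms and a horizon of $n$ pulls; see \cite{BF} and the survey \cite{Jacko}. When one of two arms is known, Bradt, Johnson and Karlin \cite{BJK} reduced the problem to optimal stopping. The unknown arm has a break-even value $\Lambda_n$, and the known arm is an optimal first pull exactly when its mean is at least $\Lambda_n$. Chernoff and Ray \cite{CR} studied the Brownian version of this stopping problem. No comparable solution is available for two unknown arms. Chernoff \cite{Chernoff} conjectured that the one-armed solution still gives a sufficient condition: an arm is optimal whenever its prior mean is at least the break-even value of the other arm. We take the conjecture in the discrete-time form, with arbitrary independent priors, that Berry \cite{Berry} gives it.\footnote{The attribution and the formulation are reported from memory; we could not check them against the original texts. Our results concern Conjecture \ref{conj} as stated below.} We are not aware of an earlier proof or counterexample.

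Several known results support the conjecture. Under geometric discounting it follows from the index theorem of Gittins and Jones \cite{GJ,Gittins}, because the index of an arm is never below its mean. Gittins and Wang \cite{GW} showed that, for beta and normal priors with a fixed mean, the index increases with uncertainty. Yu \cite{Yu} proved the same monotonicity for the value of the finite-horizon two-armed problem.

On a finite horizon, $\Lambda_n$ is used as a heuristic index \cite{NM,Kaufmann}, and pulling the arm of largest index is known to be suboptimal in general \cite{BF,Lattimore}. This does not decide the conjecture, whose hypothesis is stronger: it compares the index of one arm with the \emph{mean} of the other. The closest positive result that we know is due to Lattimore \cite[Theorem 13]{Lattimore}. For two Gaussian arms, he shows that the Bayes rule does not choose an arm whose upper confidence bound is below the largest index. There the rejected arm is measured by a confidence bound and not by its own index.

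We make three contributions. First, we show that the conjecture is false, and we find all horizons at which it fails for Bernoulli arms. Second, we prove a corrected statement. An arm is optimal once its mean exceeds the competing index by $33\,n^{-1/3}$, whatever the priors, and this order cannot be improved. Third, we show that conjugate priors do not rescue the conjecture. In particular, every beta prior on the competing arm, including the uniform prior, gives counterexamples at infinitely many horizons.

Section \ref{sec:motivation} explains the failure in a problem with four pulls. Section \ref{sec:setup} fixes the model and derives an interchange identity, and Section \ref{sec:main} states the theorems. The upper and lower bounds are proved in Sections \ref{sec:upper} and \ref{sec:lower}. Section \ref{sec:examples} treats conjugate priors, and Section \ref{sec:conclusion} lists what remains open.

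\section{A motivating example}\label{sec:motivation}

Consider two Bernoulli arms and four pulls. The success probability of arm 2 is $0$, $1/2$ or $1$, with probabilities $4/6$, $1/6$ and $1/6$. Suppose first that arm 1 is a fair coin. Pulling arm 2 until it fails loses $\frac46\cdot\frac12$ on the lowest atom and gains $\frac16\cdot\frac42$ on the highest. The test breaks even, and both arms are optimal first pulls.

Now let the success probability of arm 1 be $\frac12\pm\frac1{36}$, with equal probabilities. A player who starts with arm 1 has three pulls left, and the break-even value of arm 2 is then at most $\frac12-\frac1{36}$. No news about arm 1 can justify a switch, so this player earns exactly $2$.

A player who starts with arm 2 sees a success followed by a failure with probability $\frac1{24}$, and then knows that arm 2 is a fair coin. This player can pull arm 1 once and return to arm 2 if it fails. The total is
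\[
2+\frac1{24}\cdot\frac1{36^2}>2,
\]
so arm 2 is the only optimal first pull. Details are given in Proposition \ref{prop:alln}.

Information about arm 1 is useful only if there is a close alternative to switch to. Testing arm 2 may produce such an alternative, and the test pays for itself only if it starts at once. All our counterexamples use this effect.

\section{Setup and Preliminary Analysis}\label{sec:setup}

\subsection{Problem formulation}

There are $K\ge2$ independent arms. Arm $i$ has a random reward distribution with mean $p_i$. Given this distribution, its rewards $\xi_{i,1},\xi_{i,2},\dots$ are i.i.d., and its $j$th pull pays $\xi_{i,j}$. Rewards lie in $[0,1]$, except in Example \ref{ex:normal}. Unless stated otherwise, this section uses only their integrability. For Bernoulli and normal arms we identify the prior with the law of the mean.

A strategy $B$ chooses each of $n$ pulls as a function of the rewards already seen. Randomization cannot increase the optimal value and is omitted. If $N_i$ is the number of pulls of arm $i$, the expected total reward is
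\[
v(B)=\E\sum_{i=1}^Kp_iN_i.
\]
Let $V_n^i$ be the largest value of a strategy that starts with arm $i$, which is attained by backward induction, and let $V_n=\max_iV_n^i$. We call arm $i$ \emph{optimal} if $V_n^i=V_n$.

Arm 1 has prior $F$, and we write
\[
\F_k=\sigma(\xi_{1,1},\dots,\xi_{1,k}),\qquad X_k=\E[p_1\mid\F_k],\qquad \mu=X_0.
\]
The other priors are $G_2,\dots,G_K$. When $K=2$ we write $G=G_2$ and $q=p_2$.

\subsection{The one-armed problem}

For an arm with prior $G$ and mean $q$, define
\[
\Lambda_r(G)=\sup_{1\le N\le r}\frac{\E[qN]}{\E[N]},\qquad
g_r(G,\lambda)=\sup_{1\le N\le r}\E[(q-\lambda)N],
\]
where $N$ ranges over stopping times for the rewards of that arm. Backward induction gives
\begin{equation}\label{eq:rec}
g_r(G,\lambda)=\E q-\lambda+\E\big[g_{r-1}(G',\lambda)^+\big],\qquad g_0=0,
\end{equation}
where $G'$ is the posterior after one pull. The sign of $g_r(G,\lambda)$ is that of $\Lambda_r(G)-\lambda$. The index $\Lambda_r(G)$ is nondecreasing in $r$, and for nonnegative rewards
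\begin{equation}\label{eq:crude}
\E q\le\Lambda_r(G)\le r\,\E q .
\end{equation}
Against an arm of known mean $\mu$, the known arm is optimal if and only if $\mu\ge\Lambda_n(G)$ \cite{BJK,BF}. The conjecture therefore reads as follows.

\begin{conjecture}[Chernoff]\label{conj}
Let $K=2$. If $\mu\ge\Lambda_n(G)$, then arm 1 is optimal.
\end{conjecture}

Suppose that $K=2$ and $\mu=\Lambda_n(G)$. The \emph{test strategy} pulls arm 2 as long as the index of its posterior, for the remaining horizon, is at least $\mu$, and then pulls arm 1 to the end. Its count $N_2$ is independent of arm 1 and attains $g_n(G,\mu)=0$. Hence
\begin{equation}\label{eq:test}
v(\text{test strategy})=n\mu .
\end{equation}

\subsection{An interchange identity}

We move a block of pulls of arm 1 to the front, as in the original proof of the index theorem \cite{GJ,Gittins}. On a finite horizon this may push other pulls past the deadline, and we need to keep track of them.

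Let $B$ be a strategy and let $\tau$ be an $(\F_k)$--stopping time with $1\le\tau\le n$. The strategy $B^\tau$ first pulls arm 1 exactly $\tau$ times and stores the rewards. It then runs $B$ from the beginning, answering the first $\tau$ requests for arm 1 from the store and carrying out all other requests, until $n$ actual pulls have been made.

Below, the counts $N_i$ refer to $B$. Let $J_j$ be the arm used in the $j$th of those pulls of $B$ that are not on arm 1. For $\lambda\in\mathbb R$ and $0\le k<n$, set
\[
Z_k=\P(N_1\le k\mid\F_k),\qquad
H_k=\E\big[\ind{N_1\le k}(p_{J_{n-k}}-\lambda)\mid\F_k\big].
\]

\begin{proposition}\label{prop:interchange}
We have $0\le Z_0\le\dots\le Z_{n-1}\le1$ and
\begin{equation}\label{eq:interchange}
v(B^\tau)-v(B)=\E\sum_{k<\tau}\big[(X_k-\lambda)Z_k-H_k\big].
\end{equation}
If $\lambda\ge\max_{i\ge2}\Lambda_n(G_i)$, then $\sum_{k<n}H_k\le0$ almost surely.
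\end{proposition}

\begin{proof}
The event $\{N_1\le k\}$, and on it the whole run of $B$, is determined by the first $k$ rewards of arm 1 and by the other arms. By independence, $Z_k$ and $H_k$ do not change if we condition on $\mathcal A=\sigma(p_1,\xi_{1,1},\xi_{1,2},\dots)$ in place of $\F_k$. In particular, $Z_k$ is nondecreasing.

If $N_1\ge\tau$, then $B^\tau$ and $B$ pull each arm equally often. If $N_1<\tau$, then $B^\tau$ makes $\tau-N_1$ more pulls of arm 1 and omits the pulls $J_{n-k}$ with $N_1\le k<\tau$. Thus
\[
v(B^\tau)-v(B)=\E\sum_{k<\tau}\ind{N_1\le k}\big(p_1-p_{J_{n-k}}\big).
\]
Conditioning each term on $\mathcal A$ and then on $\F_k$ gives \eqref{eq:interchange}.

Finally, $\sum_{k<n}H_k=\sum_{i\ge2}\E[(p_i-\lambda)N_i\mid\mathcal A]$. Once all arms other than $i$ are fixed, $N_i$ is either identically zero or a stopping time for arm $i$ with values in $\{1,\dots,n\}$. Each summand is therefore nonpositive when $\lambda\ge\Lambda_n(G_i)$.
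\end{proof}

\begin{corollary}\label{cor:dom}
\leavevmode
\begin{enumerate}
\item[(i)] If $X_k\ge\max_{i\ge2}\Lambda_n(G_i)$ almost surely for all $k<n$, then $V_n=n\mu$.
\item[(ii)] If $p_i\le\mu$ almost surely for all $i\ge2$, then arm 1 is optimal.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), take $\tau=n$ and $\lambda=\max_{i\ge2}\Lambda_n(G_i)$. For (ii), take $\tau=1$ and $\lambda=\mu$. In both cases \eqref{eq:interchange} is nonnegative for every $B$.
\end{proof}

\section{Main Results}\label{sec:main}

The proofs of the following theorems occupy Sections \ref{sec:upper}--\ref{sec:examples}. We measure the failure of the conjecture at horizon $n$ by
\[
D_n=\sup\big\{(\mu-\Lambda_n(G))^+:\ V_n^2(F,G)>V_n^1(F,G)\big\},
\]
where $F$ and $G$ range over all priors for two Bernoulli arms.

\begin{theorem}[Exact order of the failure]\label{thm:order}
For Bernoulli arms, Conjecture \ref{conj} holds if $n\le3$. For every $n\ge4$ it fails, and
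\[
0<D_n\le33\,n^{-1/3}.
\]
For all sufficiently large $n$, we have $D_n\ge n^{-1/3}/275$.
\end{theorem}

The constants have not been optimized. The upper bound is a case of the next result, which places no restriction on the priors or on the number of arms.

\begin{theorem}[The corrected rule]\label{thm:upper}
Let $K\ge2$ and $n\ge3$, and let the rewards lie in $[0,1]$. If
\begin{equation}\label{eq:margin}
\mu\ge\max_{i\ge2}\Lambda_n(G_i)+\frac{33\min\{(K-1)^{1/6},(\log n)^{1/3}\}}{n^{1/3}},
\end{equation}
then arm 1 is the only optimal arm.
\end{theorem}

The lower bound in Theorem \ref{thm:order} uses priors with atoms. The failure itself does not depend on them.

\begin{theorem}[Conjugate priors]\label{thm:conjugate}
In each of the following settings there is a prior $F$, in the same family as $G$, such that $\mu>\Lambda_n(G)$ and arm 2 is the only optimal arm.
\begin{enumerate}
\item[(i)] Bernoulli arms, $G=\Beta(1/40,3/40)$ and $n=4$.
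\item[(ii)] Normal arms with unit variance, $G=\mathcal N(0,s^2)$ with $s^2\ge3$, and $n=3$.
\item[(iii)] Bernoulli arms, any beta prior $G$, and infinitely many $n$ depending on $G$.
\end{enumerate}
\end{theorem}

\section{The Upper Bound}\label{sec:upper}

Rewards lie in $[0,1]$ throughout this section. We first bound the upper tail of an arm with a small index and the late fluctuations of $X$. We then choose $\tau$ in Proposition \ref{prop:interchange}.

\subsection{Two estimates for a single arm}

\begin{lemma}\label{lem:tail}
If $\Lambda_n(G)\le\lambda\le1$, then $\E[((q-\lambda)^+)^2]\le\lambda(1-\lambda)/n\le1/(4n)$.
\end{lemma}

\begin{proof}
We may assume $\lambda<1$. Let $S_j$ be the sum of the first $j$ rewards minus $j\lambda$. Put $\sigma=\inf\{j\ge1:S_j\le0\}$ and $N=\sigma\wedge n$. Write $\P'$ and $\E'$ for probability and expectation given the reward distribution. Since $S_N\ge-\lambda$, Wald's identity gives $(q-\lambda)\E'N\ge-\lambda$.

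Reversing the first $j$ increments shows that $\P'(\sigma>j)=\P'(S_j>\max_{0\le i<j}S_i)$; this is the duality lemma of \cite[Section XII.2]{Feller}. Each new maximum exceeds the previous one by at most $1-\lambda$. Therefore
\[
\E'N\ge\sum_{j=1}^n\P'(\sigma>j)\ge\frac{\E'\max_{0\le j\le n}S_j}{1-\lambda}\ge\frac{n(q-\lambda)}{1-\lambda}.
\]
Using this bound on $\{q>\lambda\}$ and the first bound on $\{q\le\lambda\}$, we obtain
\[
0\ge\E[(q-\lambda)N]\ge\frac{n}{1-\lambda}\E[((q-\lambda)^+)^2]-\lambda .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:late}
For every prior $F$, integer $i\ge1$ and $d>0$,
\[
\P\big(X_i-X_j\ge d\text{ for some }j\ge i\big)\le e^{-id^2/2}.
\]
\end{lemma}

\begin{proof}
Let $\bar\xi$ be the average of the first $i$ rewards of arm 1. Hoeffding's lemma \cite{Hoeffding}, applied given the reward distribution, yields $\E e^{\theta(\bar\xi-p_1)}\le e^{\theta^2/(8i)}$ for all real $\theta$. Since
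\[
X_i-p_1=\E[p_1-\bar\xi\mid\F_i]+(\bar\xi-p_1),
\]
the Cauchy--Schwarz and Jensen inequalities give $\E e^{\theta(X_i-p_1)}\le e^{\theta^2/(2i)}$. For $j\ge i$ we have $X_i-X_j=\E[X_i-p_1\mid\F_j]$. Doob's inequality bounds the probability by $e^{-\theta d+\theta^2/(2i)}$ for $\theta>0$, and we take $\theta=id$.
\end{proof}

\subsection{Stopping at a moving boundary}

Put $\lambda=\max_{i\ge2}\Lambda_n(G_i)$ and suppose that $\eps=\mu-\lambda>0$. Note that $\eps\le1$. Fix a strategy $B$ that does not start with arm 1, so that $Z_{n-1}=1$. For a parameter $a\ge1$, let $T=\lceil256a/\eps^2\rceil$ and
\[
t_0=0,\qquad t_{l+1}=8^{l}T,\qquad d_l=\eps2^{-l-2}\qquad(l\ge0).
\]
Define a decreasing boundary by $h_{t_l}=\lambda+2d_l$ and linear interpolation. It falls by $d_l$ on $[t_l,t_{l+1}]$, so
\begin{equation}\label{eq:boundary}
h_k-h_{k+1}\ge d_l/t_{l+1},\qquad h_k-\lambda\ge d_l\qquad(t_l\le k<t_{l+1}).
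\end{equation}
Let $\tau=\inf\{k\ge1:X_k<h_k\}\wedge n$. On $\{\tau=n\}$ the terms $H_k$ have a nonpositive sum. Proposition \ref{prop:interchange} therefore gives
\begin{equation}\label{eq:PQ}
v(B^\tau)-v(B)\ge P-Q,\qquad
P=\E\sum_{k<\tau}(X_k-\lambda)Z_k,\qquad
Q=\E\sum_{k<n}\ind{k<\tau<n}H_k .
\end{equation}

The difficulty is that $Z$ depends on the strategy $B$, and it may be large on just those paths that come close to the boundary. The motion of the boundary provides a gain on these paths too.

\begin{lemma}\label{lem:gain}
Let $z_k=\E[Z_k\ind{\tau>k}]$, and let $c_k=nd_l/t_{l+1}$ for $t_l\le k<t_{l+1}$. Then
\[
P\ge\frac\eps2\qquad\text{and}\qquad P\ge\sum_{k<n}c_kz_k .
\]
\end{lemma}

\begin{proof}
For $k<n$, put $M_k=(X_k-h_k)\ind{\tau>k}\ge0$. Then $M_0=\eps/2$ and
\begin{equation}\label{eq:Psplit}
P=\sum_{k<n}\E[M_kZ_k]+\sum_{k<n}(h_k-\lambda)z_k .
\end{equation}
For $k\le n-2$ we have $M_{k+1}=(X_{k+1}-h_{k+1})^+\ind{\tau>k}$, and hence
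\[
\E[M_{k+1}\mid\F_k]\ge M_k+(h_k-h_{k+1})\ind{\tau>k}.
\]
Since $Z_{n-1}=1$, it follows that $P\ge\E M_{n-1}\ge\eps/2$. Since $Z_{k+1}\ge Z_k\ge0$, it also follows that
\[
\E[M_{k+1}Z_{k+1}]\ge\E[M_kZ_k]+(h_k-h_{k+1})z_k .
\]
Iterating and substituting in \eqref{eq:Psplit}, we get
\[
P\ge\sum_{k<n}\big[(n-1-k)(h_k-h_{k+1})+h_k-\lambda\big]z_k .
\]
The bracket is at least $c_k$, by \eqref{eq:boundary} and $k+1\le t_{l+1}$.
\end{proof}

\begin{lemma}\label{lem:rho}
Let $\rho_l=\P(t_l<\tau<n)$. Then $\rho_l\le2\exp(-a2^{l-1})$ for $l\ge2$.
\end{lemma}

\begin{proof}
If $t_l<\tau<n$, then $X_{t_{l-1}}\ge h_{t_{l-1}}$ and $X_\tau<h_{t_l}=h_{t_{l-1}}-d_{l-1}$. Apply Lemma \ref{lem:late}, noting that $t_{l-1}d_{l-1}^2/2=T\eps^22^{l-9}\ge a2^{l-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
By \eqref{eq:PQ} it suffices to prove $Q<P$, for then no strategy that starts with another arm is optimal. We treat the two terms of the minimum in \eqref{eq:margin} separately.

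Suppose first that $\eps\ge33(K-1)^{1/6}n^{-1/3}$. Take $a=3$, so that $T\le769/\eps^2$. The Cauchy--Schwarz inequality, independence of the arms and Lemma \ref{lem:tail} give
\[
H_k\le Z_k^{1/2}\Big(\sum_{i\ge2}\E[((p_i-\lambda)^+)^2]\Big)^{1/2}\le\kappa Z_k^{1/2},
\qquad \kappa^2=\frac{K-1}{4n}.
\]
Let $r_k=\P(k<\tau<n)$ and $R=\sum_{k<n}r_k/c_k$. Two more applications of Cauchy--Schwarz, followed by Lemma \ref{lem:gain}, yield
\[
Q\le\kappa\sum_{k<n}\sqrt{r_kz_k}\le\kappa\sqrt{RP}.
\]
There are at most $t_{l+1}$ integers $k$ in $[t_l,t_{l+1})$, and each has $r_k\le\rho_l$. By Lemma \ref{lem:rho},
\[
R\le\sum_{l\ge0}\frac{\rho_lt_{l+1}^2}{nd_l}
\le\frac{4T^2}{n\eps}\Big(1+128+2\sum_{l\ge2}128^le^{-3\cdot2^{l-1}}\Big)
\le\frac{960\,T^2}{n\eps}.
\]
Consequently $\kappa^2R\le240\cdot769^2(K-1)/(n^2\eps^5)<\eps/2$, because $480\cdot769^2<33^6$. Since $\eps/2\le P$, we conclude that $Q<P$.

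Suppose next that $\eps\ge33(\log n/n)^{1/3}$. Take $a=\log n$, so that $T\le257\log n/\eps^2$. For $k<t_2$,
\[
c_k\ge\frac{n\eps}{64T}\ge\frac{33^3}{64\cdot257}>2 .
\]
Since $H_k\le Z_k\le1$, Lemmas \ref{lem:gain} and \ref{lem:rho} give
\[
Q\le\sum_{k<t_2\wedge n}z_k+n\rho_2\le\frac P2+\frac2n<P,
\]
where the last step uses $2/n<\eps/4\le P/2$.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

In this section there are two Bernoulli arms.

\subsection{Short horizons}

\begin{proposition}\label{prop:short}
Conjecture \ref{conj} holds for $n\le3$.
\end{proposition}

\begin{proof}
Assume $\mu\ge\Lambda_n(G)$. For $n\le2$ we have $V_n^2=n\mu+g_n(G,\mu)\le n\mu\le V_n^1$.

Let $n=3$ and $\nu=\E q$. If $\nu\in\{0,1\}$, Corollary \ref{cor:dom}(ii) applies, so assume $0<\nu<1$. Write $G_w$ and $y_w$ for the posterior of arm 2 and its mean after a word $w$ of successes $S$ and failures $F$. A failure cannot raise a posterior mean. Hence $y_{FF}\le y_F\le\nu\le\mu$ and $y_{FS}=y_{SF}\le y_S$, where terms for words of probability zero are omitted. Thus
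\[
g_2(G_F,\mu)=y_F-\mu+y_F(y_{FS}-\mu)^+\le\nu-\mu+\nu(y_S-\mu)^+=g_2(G,\mu)\le0 .
\]
By the case $n=2$, some strategy attaining $V_3^2$ moves to arm 1 after a failure.

If it also moves to arm 1 after a success, its first two pulls can be exchanged, and $V_3^1\ge V_3^2$. Otherwise
\[
V_3^2-3\mu=\big[\nu-\mu+\nu g_2(G_S,\mu)\big]+(1-\nu)\E(y_F-X_1)^+\le\E(\nu-X_1)^+,
\]
since the bracket is at most $g_3(G,\mu)\le0$. On the other hand, pulling arm 1 once and then committing to the arm of larger mean earns $3\mu+2\E(\nu-X_1)^+$.
\end{proof}

\subsection{A family of counterexamples}

Fix $n\ge4$ and $0<\eta\le1/30$, and let
\[
G=\frac{n\delta_0+\delta_{1/2}+\delta_1}{n+2},\qquad
F_\pi=\pi\delta_{1/2+\eta}+(1-\pi)\delta_{1/2-\eta}\quad(0\le\pi\le1).
\]
The mean of $F_\pi$ is $x=x(\pi)=\frac12+(2\pi-1)\eta$. Every stopping time $1\le N\le r$ satisfies
\begin{equation}\label{eq:Gn}
\E[(q-\tfrac12)N]\le\frac{r-n}{2(n+2)},
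\end{equation}
with equality if one stops at the first failure. Hence $\Lambda_n(G)=1/2$.

Let $\mathcal P\varphi(\pi)$ be the expectation of $\varphi$ at the posterior weight after one pull of arm 1. Then $\mathcal Px=x$. Define
\[
O_r(\pi)=V_r(F_\pi,\delta_{1/2})-rx,\qquad
\Psi_r(\pi)=(n+2)\big(V_r^2(F_\pi,G)-rx\big).
\]
Here $O_0=0$, and $O_r\ge\mathcal PO_{r-1}\ge0$, since one may always start with arm 1.

\begin{lemma}\label{lem:Psi}
For $1\le r\le n$,
\begin{equation}\label{eq:Psi}
\Psi_r=r(1-x)-nx+(\tfrac12-x)(2-2^{1-r})+\sum_{j=2}^r2^{-j}O_{r-j}.
\end{equation}
For $2\le r\le n$ we have $\mathcal P\Psi_{r-1}\le\Psi_r-2/5$, and the two values of $\Psi_{r-1}$ averaged in $\mathcal P\Psi_{r-1}$ differ by at most $b=12n\eta^2$.
\end{lemma}

\begin{proof}
If the first pull of arm 2 fails, its posterior mean is $1/(4n+2)$ and its index is at most $1/4$ by \eqref{eq:crude}. By Corollary \ref{cor:dom}(i), it is then optimal to use arm 1 to the end. After one or more successes and no failure, the posterior mean of arm 2 is at least $5/6$. Corollary \ref{cor:dom}(ii), with the arms exchanged, shows that it is optimal to stay. If the first failure occurs at pull $j\ge2$, which has probability $2^{-j}/(n+2)$, then $q=1/2$ is known. Adding the contributions of the three atoms gives \eqref{eq:Psi}.

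From \eqref{eq:Psi} and $O_s\ge\mathcal PO_{s-1}$ we obtain
\[
\Psi_r-\mathcal P\Psi_{r-1}\ge1-x+(\tfrac12-x)2^{1-r}\ge\tfrac12-\tfrac32\eta>\tfrac25 .
\]
Next, $O_s$ is the maximum over strategies of $\E[(\frac12-p_1)N_2]$. Each of these functions is affine in $\pi$, with slope at most $2s\eta$ in absolute value. So $\Psi_{r-1}$ is Lipschitz with constant $2\eta(2n+2)+n\eta\le6n\eta$. The two posterior weights differ by $2\eta\pi(1-\pi)/(x(1-x))\le2\eta$, which proves the last claim.
\end{proof}

\begin{proposition}\label{prop:alln}
We have $D_n>0$ for every $n\ge4$.
\end{proposition}

\begin{proof}
Take $\eta=1/(2(n+2)(n-1))$ and $\pi=1/2$. By \eqref{eq:Gn}, $\Lambda_{n-1}(G)\le\frac12-\eta$. Corollary \ref{cor:dom}(i), applied after the first pull, gives $V_n^1=n/2$. A failure of arm 1 has probability $1/2$ and lowers its mean by $2\eta^2$, so $O_2\ge\eta^2$. By \eqref{eq:Psi}, $\Psi_n\ge2^{2-n}\eta^2>0$, that is, $V_n^2>n/2$. Both values are continuous in $\pi$, so $V_n^2>V_n^1$ also holds for some $\pi>1/2$.
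\end{proof}

When $\eta$ is of order $n^{-1/3}$, a player who starts with arm 1 may still profit from testing arm 2 later. We bound the value of waiting by a convex majorant of the payoff, built by smooth pasting as is usual in optimal stopping \cite{PS}.

\begin{lemma}\label{lem:exercise}
If $\Psi_n(\pi)\ge y_*:=\max\{b,b^2\}$, then $V_n^2(F_\pi,G)>V_n^1(F_\pi,G)$.
\end{lemma}

\begin{proof}
Let $\varphi(y)=y$ for $y\ge y_*$ and $\varphi(y)=y_*e^{y/y_*-1}$ for $y<y_*$. This function is convex, increasing and $C^1$, and $\varphi(y)\ge y^+$. Moreover, $\varphi''\le\varphi'/y_*$ away from $y_*$, and $\log\varphi'$ is Lipschitz with constant $1/y_*$. If a random variable $Y$ has mean $\bar y$ and lies in an interval of length $b$, Taylor's formula therefore gives
\[
\E\varphi(Y)\le\varphi(\bar y)+\frac{e\,\varphi'(\bar y)}{2y_*}\cdot\frac{b^2}4
<\varphi(\bar y)+\tfrac25\varphi'(\bar y)\le\varphi(\bar y+\tfrac25).
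\]
By Lemma \ref{lem:Psi}, $\mathcal P[\varphi(\Psi_{r-1})]<\varphi(\Psi_r)$ for $2\le r\le n$.

The functions $U_r=(n+2)(V_r(F_\pi,G)-rx)$ satisfy $U_1=\Psi_1^+$ and $U_r=\max\{\Psi_r,\mathcal PU_{r-1}\}$. Induction gives $U_r\le\varphi(\Psi_r)$. Hence
\[
(n+2)(V_n^1-nx)=\mathcal PU_{n-1}<\varphi(\Psi_n)=\Psi_n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
By Theorem \ref{thm:upper} and Propositions \ref{prop:short} and \ref{prop:alln}, only the last assertion remains. Take $\eta=n^{-1/3}/11$ and $\pi=13/25$, so that
\[
\mu-\Lambda_n(G)=\eta/25=n^{-1/3}/275 .
\]
Against a fair coin, consider the strategy that pulls arm 1 for $t=\lceil n^{5/6}\rceil$ steps and then leaves it for good if fewer than half of them were successes. Since $t\eta^2\to\infty$, it identifies $p_1$ with probability tending to one. Since $t=o(n)$, for each fixed $j$ we get
\[
O_{n-j}(\pi)\ge(1-\pi-o(1))\,n\eta .
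\]
All the $O_s$ are nonnegative, so \eqref{eq:Psi} and Fatou's lemma give
\[
\liminf_{n\to\infty}\frac{\Psi_n(\pi)}{n\eta}\ge-\frac2{25}+\frac12\cdot\frac{12}{25}=\frac4{25}.
\]
On the other hand, $b/(n\eta)\to0$ and $b^2/(n\eta)=144/1331<4/25$. Lemma \ref{lem:exercise} thus applies for all large $n$.
\end{proof}

\section{Examples with Conjugate Priors}\label{sec:examples}

We now prove Theorem \ref{thm:conjugate}. It suffices to find counterexamples with $\mu=\Lambda_n(G)$, since $V_n^1$ and $V_n^2$ are continuous in the mean of a beta or normal prior $F$. In each case we improve on \eqref{eq:test} by changing only the last pull of the test strategy.

\subsection{Short horizons}

\begin{example}[Beta priors]\label{ex:beta}
Let $G=\Beta(1/40,3/40)$. Its mean is $1/4$, and
\[
y_F=\tfrac1{44},\quad y_S=\tfrac{41}{44},\quad y_{SS}=\tfrac{27}{28},\quad
y_{SF}=\tfrac{41}{84},\quad y_{SSF}=\tfrac{81}{124},\quad y_{SFF}=\tfrac{41}{124}.
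\]
By \eqref{eq:crude}, $\Lambda_3(G_F)\le3/44$, so an initial failure ends the test. The recursion \eqref{eq:rec} gives
\[
\Lambda_1(G)=\tfrac{11}{44},\qquad\Lambda_2(G)=\tfrac{17}{44},\qquad
\Lambda_3(G)=\tfrac{21}{44},\qquad\Lambda_2(G_{SF})=\tfrac{1681}{3100}.
\]
For $\frac{1681}{3100}\le\lambda\le\frac{81}{124}$ it also gives
\[
g_4(G,\lambda)=\tfrac14-\lambda+\tfrac14\big(\tfrac{41}{44}-\lambda\big)+\tfrac{41}{88}\big(\tfrac{27}{28}-\lambda\big).
\]
The root $\lambda=2297/4228=0.5432\ldots$ lies in the interior of this range, so $\lambda=\Lambda_4(G)$.

Take $F=\Beta(8\lambda,8(1-\lambda))$. Then $X_k\ge8\lambda/(8+k)$. For $k=1,2,3$ these bounds exceed $0.482$, $0.434$ and $0.395$, so $X_k>\Lambda_{4-k}(G)$. By Proposition \ref{prop:short}, a player who starts with arm 1 may optimally keep it throughout. Thus $V_4^1=4\lambda$.

The test strategy leaves arm 2 after $SF$. If arm 1 then fails, its mean is $8\lambda/9<0.483$, whereas $y_{SF}>0.488$. Giving the last pull to arm 2 on this event is a strict improvement. Hence $V_4^2>4\lambda$, which proves Theorem \ref{thm:conjugate}(i).
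\end{example}

\begin{example}[Normal priors]\label{ex:normal}
Let the rewards of arm $i$ be $\mathcal N(p_i,1)$. Take $G=\mathcal N(0,s^2)$ with $s^2\ge3$, put $\lambda=\Lambda_3(G)$, and let $F=\mathcal N(\lambda,\sigma^2)$.

Write $\psi(z)=\E(\zeta-z)^+$ for a standard normal $\zeta$, and define $\kappa_2,\kappa_3$ by $\kappa_2=\psi(\kappa_2)$ and $\kappa_3=2\psi(\kappa_3)$. Since $\psi(0.28)=0.274\ldots$ and $\psi(0.43)=0.220\ldots$, we have $\kappa_2<0.28$ and $\kappa_3>0.43$. The posterior mean $Y$ of arm 2 after one pull is centered normal with standard deviation $t=s^2/\sqrt{1+s^2}\ge3/2$. Thus $\Lambda_2(G)=\kappa_2t$, and the rule that commits after one pull shows that $\lambda\ge\kappa_3t$. In particular,
\begin{equation}\label{eq:gaps}
\lambda-\Lambda_2(G)\ge0.225,\qquad\lambda/\sqrt2\ge0.225 .
\end{equation}

Put $\varsigma^2=\sigma^4/(1+\sigma^2)$. The variables $X_1$ and $X_2$ are normal with mean $\lambda$. The variance of $X_1$ is $\varsigma^2$, and that of $X_2$ is at most $2\varsigma^2$. Considering both choices for the second pull, we find
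\[
V_3^1-3\lambda=\E\max\big\{\E[(-X_2)^+\mid\F_1],\,g_2(G,X_1)\big\}
\le\E(-X_2)^++2\E(\Lambda_2(G)-X_1)^+ .
\]
By \eqref{eq:gaps}, this is $O(\exp(-0.225^2/(2\varsigma^2)))$ as $\sigma\to0$.

The second increment of the posterior mean of arm 2 has variance less than $1/2$. After one pull, its two-step index is therefore at most $Y+\kappa_2/\sqrt2<Y+0.2$. So the test strategy moves to arm 1 on the event $\{\lambda-0.21\le Y\le\lambda-0.2\}$, whose probability $c>0$ does not depend on $\sigma$. If moreover $X_1\le\lambda-0.22$, returning to arm 2 for the last pull gains at least $0.01$. Hence
\[
V_3^2-3\lambda\ge0.01\,c\,\P(X_1\le\lambda-0.22)=\exp\Big(-\frac{0.22^2+o(1)}{2\varsigma^2}\Big).
\]
Thus $V_3^2>V_3^1$ for all small $\sigma>0$, which proves Theorem \ref{thm:conjugate}(ii).
\end{example}

\subsection{Arbitrary beta priors}

\begin{proof}[Proof of Theorem \ref{thm:conjugate}(iii)]
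Let $G=\Beta(\alpha,\beta)$, $\lambda_n=\Lambda_n(G)$ and $u_n=1/\lambda_n-1>0$. Below, $c$ and $C$ are positive constants that depend only on $G$ and may change between occurrences.

For $j=1,2$, the moment $\E[((q-\lambda)^+)^j]$ has exact order $(1-\lambda)^{\beta+j}$ as $\lambda\uparrow1$. Also, any prior and horizon satisfy
\begin{equation}\label{eq:gbound}
g_r(\cdot,\lambda)\le\E q-\lambda+r\,\E(q-\lambda)^+ .
\end{equation}
Lemma \ref{lem:tail} and \eqref{eq:gbound} therefore show that $\lambda_n\to1$ and, for large $n$,
\begin{equation}\label{eq:un}
c\,n^{-1/(\beta+1)}\le u_n\le C\,n^{-1/(\beta+2)} .
\end{equation}
Put $\gamma=1/(\beta+3)$. Since $n^\gamma u_n\to0$, infinitely many $n$ satisfy $n^\gamma u_n=\min_{j\le n}j^\gamma j^0u_j$. We consider only these $n$, and write $\lambda=\lambda_n$ and $u=u_n$. Then
\[
u_{n-k}\ge u(1-k/n)^{-\gamma}\ge u(1+\gamma k/n)\qquad(0\le k<n).
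\]
Take $F=\Beta(m\lambda,m(1-\lambda))$ with $m=n/(\gamma\lambda u)$. The smallest possible value of $X_k$, reached after $k$ failures, is $x_k=m\lambda/(m+k)$, and
\begin{equation}\label{eq:xk}
1/x_k-1=u(1+\gamma k/n).
\end{equation}
In particular, $X_k\ge\lambda_{n-k}$ for all $k<n$.

Suppose that Conjecture \ref{conj} holds for this $G$ and all beta priors on arm 1, at every horizon greater than some $n_0\ge1$. It is then optimal to pull arm 1 until only $n_0$ pulls remain. For large $n$ we have $x_n\ge\lambda_{n_0}$, so Corollary \ref{cor:dom}(i) covers the remaining pulls. Hence $V_n=n\lambda$. We obtain a contradiction by improving the test strategy.

The test strategy never leaves arm 2 immediately after a success. This is the stay-on-a-winner rule \cite{BJK,Berry}, and we recall the short argument. By induction in \eqref{eq:rec}, $g_r(\Beta(\alpha',\beta'),\lambda)$ is nondecreasing in $\alpha'$ when $\alpha'+\beta'$ is fixed. So if $g_{r-1}<0$ after a success, the same holds after a failure, and the current mean is below $\lambda$. Then \eqref{eq:rec} gives $g_r<0$, and the pull would not have been made.

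Consider the rewards consisting of $s=\lfloor n/4\rfloor$ successes followed by $f$ failures, where $f$ is the least integer with
\[
\frac{\beta+f}{\alpha+s}\ge(1+\gamma/4)u .
\]
By \eqref{eq:un}, $f=o(n)$ and $f\ge cn^{\beta/(\beta+1)}$. Under the resulting posterior, the mean of $q$ is at most $\lambda-cu$. Moreover, $1/q-1$ is a ratio of independent gamma variables with shapes $\beta+f$ and $\alpha+s$. If $q>\lambda$, one of these deviates from its mean by a fixed proportion, which has probability at most $Ce^{-cf}$. The right side of \eqref{eq:gbound} is thus at most $-cu+Cnu\,e^{-cf}$, which is negative for large $n$.

On these rewards, therefore, the test strategy leaves arm 2 after the $s$ successes and at most $f$ failures. Since $nu\to\infty$, its posterior mean $y$ at that moment satisfies
\[
1/y-1\le\frac{\beta+f}{\alpha+s}\le(1+\gamma/3)u
\]
for large $n$. The strategy then pulls arm 1 some number $k\ge n/2$ of times before the last pull. With positive probability all of these fail, and then $X_k=x_k<y$ by \eqref{eq:xk}. Giving the last pull to arm 2 on this event yields a value greater than $n\lambda$, a contradiction.
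\end{proof}

\section{Conclusion}\label{sec:conclusion}

On a finite horizon, making an arm uncertain at a fixed mean can turn it from an optimal first pull into a suboptimal one. For Bernoulli arms this happens at every horizon $n\ge4$, and it happens within the beta and normal families. The effect is nevertheless limited. For two arms, a margin of order $n^{-1/3}$ over the competing index is both necessary and sufficient to restore Chernoff's rule for all priors.

All our results are in discrete time. They do not decide the analogous statement for continuously observed Wiener arms with normal priors, since Example \ref{ex:normal} relies on the index dropping by a fixed amount during one pull. We also do not know the sharp margin when both priors are beta, or whether the factor $(\log n)^{1/3}$ in \eqref{eq:margin} can be removed when the number of arms is unbounded.

\begin{thebibliography}{99}
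\bibitem{Berry} D.~A. Berry. A Bernoulli two-armed bandit. \emph{Ann. Math. Statist.}, 43:871--897, 1972.
\bibitem{BF} D.~A. Berry and B.~Fristedt. \emph{Bandit Problems: Sequential Allocation of Experiments}. Chapman and Hall, 1985.
\bibitem{BJK} R.~N. Bradt, S.~M. Johnson, and S.~Karlin. On sequential designs for maximizing the sum of $n$ observations. \emph{Ann. Math. Statist.}, 27:1060--1074, 1956.
\bibitem{Chernoff} H.~Chernoff. Optimal stochastic control. \emph{Sankhy\=a Ser. A}, 30:221--252, 1968.
\bibitem{CR} H.~Chernoff and S.~N. Ray. A Bayes sequential sampling inspection plan. \emph{Ann. Math. Statist.}, 36:1387--1407, 1965.
\bibitem{Feller} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications, Vol. II}. Wiley, second edition, 1971.
\bibitem{Gittins} J.~C. Gittins. Bandit processes and dynamic allocation indices. \emph{J. Roy. Statist. Soc. Ser. B}, 41:148--177, 1979.
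\bibitem{GJ} J.~C. Gittins and D.~M. Jones. A dynamic allocation index for the sequential design of experiments. In \emph{Progress in Statistics}, pages 241--266. North-Holland, 1974.
\bibitem{GW} J.~C. Gittins and Y.-G. Wang. The learning component of dynamic allocation indices. \emph{Ann. Statist.}, 20:1625--1636, 1992.
\bibitem{Hoeffding} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.
\bibitem{Jacko} P.~Jacko. The finite-horizon two-armed bandit problem with binary responses: a multidisciplinary survey of the history, state of the art, and myths. arXiv:1906.10173, 2019.
\bibitem{Kaufmann} E.~Kaufmann. On Bayesian index policies for sequential resource allocation. \emph{Ann. Statist.}, 46:842--865, 2018.
\bibitem{Lattimore} T.~Lattimore. Regret analysis of the finite-horizon Gittins index strategy for multi-armed bandits. In \emph{Conference on Learning Theory}, 2016. arXiv:1511.06014.
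\bibitem{NM} J.~Ni\~no-Mora. Computing a classic index for finite-horizon bandits. \emph{INFORMS J. Comput.}, 23:254--267, 2011.
\bibitem{PS} G.~Peskir and A.~Shiryaev. \emph{Optimal Stopping and Free-Boundary Problems}. Birkh\"auser, 2006.
\bibitem{Yu} Y.~Yu. Structural properties of Bayesian bandits with exponential family distributions. arXiv:1103.3089, 2011.
\end{thebibliography}

\end{document}
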